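# Sharp Asymptotics for Open Addressing Without Reordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keys with i.i.d. probe sequences are inserted one at a time into a table of $n$ slots, and are never moved, until a fraction $\delta$ of the slots remains empty. Let $L=\ln(1/\delta)$. For greedy insertion, the optimal worst case expected number of probes is known to be of order $L^2$. We show that it equals $\frac12L^2+L\ln L+O(L)$. For arbitrary online insertion, we show that the optimal high probability bound on the longest search equals $\log_2\ln n+\frac12L^2+L\ln L+O(L)$. Both results hold uniformly for small $\delta\ge n^{-1/3}$, and one multilevel table attains both. The lower bounds come from a stopping problem for a single slot.

## 1 Introduction

Ullman (1972) and Yao (1985) study how the probe sequences of an open addressed hash table should be distributed when each key takes the first empty slot in its sequence. Yao shows that uniformly random sequences asymptotically minimize the average cost of filling the table to load $1-\delta$. He conjectures that they also minimize the expected cost of the last insertion, so that this cost is always at least $(1-o(1))\delta^{-1}$.

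Farach-Colton, Krapivin and Kuszmaul (2025) disproved the conjecture, showing that the optimal cost is $\Theta(\log^2\delta^{-1})$. They also showed that, among all schemes which never move a key, the best high probability bound on the longest search is $\Theta(\log^2\delta^{-1}+\log\log n)$. Their scheme, funnel hashing, is analyzed for $\delta\ge n^{-o(1)}$, and its main part allows $\lceil4\log\delta^{-1}+10\rceil\lceil2\log\delta^{-1}\rceil$ probes. These results fix the two optimal costs up to constant factors. They leave open the asymptotic value which should replace the one conjectured by Yao. Their later work (2026) concerns other costs, namely the insertion time and average query time of non-greedy schemes.

Here we find this value together with its second term, and do the same for the longest search. We use the model of Farach-Colton, Krapivin and Kuszmaul (2025). There are $n$ slots and
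$$N=n-\lfloor\delta n\rfloor$$
keys. Each key comes with a sequence of slots, its probe sequence, and these sequences are i.i.d. A *scheme* consists of their common law, which is arbitrary, and a rule which puts each arriving key permanently in an empty slot of its sequence. The rule may be randomized and may use the whole past, but it does not see future keys. The scheme is *greedy* if the first empty slot is always taken.

Let $C_i$ be the position, in the sequence of the $i$th key, of the slot which that key receives, with $C_i=\infty$ if it receives none. Set
$$G(n,\delta)=\inf\ \max_{i\le N}EC_i,$$
where the infimum is over greedy schemes, and write
$$L=\ln(1/\delta),\qquad \Psi=\tfrac12(L+\ln L)^2 .$$

**Theorem 1.1** *There are absolute constants $C$ and $\delta_0>0$ such that for $n^{-1/3}\le\delta\le\delta_0$,*
$$\Psi-L-C\ln L\ \le\ G(n,\delta)\ \le\ \Psi-\tfrac12L+C\ln L. \tag{1}$$
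*In particular, $G(n,\delta)=\frac12L^2+L\ln L+O(L)$.*

**Theorem 1.2** *There are absolute constants $C$ and $\delta_0>0$ such that for $n^{-1/3}\le\delta\le\delta_0$ the following hold.*

*A. Some greedy scheme attains the upper bound in (1) and satisfies*
$$P\Big(\max_{i\le N}C_i\le\log_2\ln n+\Psi-\tfrac12L+C\ln L\Big)\ge1-n^{-2}.$$

*B. Every scheme, greedy or not, satisfies*
$$P\Big(\max_{i\le N}C_i\le\log_2\ln n+\Psi-L-C\ln L\Big)\le n^{-2}.$$

Thus the cost of a high load and the cost of a high probability guarantee add, up to $O(L)$. Moreover, non-greedy insertion can shorten the longest search by at most $O(L)$ probes. We do not determine the coefficient of $L$ beyond confining it to $[-1,-\frac12]$.

The upper bounds use a multilevel table, a structure introduced by Broder and Karlin (1990). Fotakis, Pagh, Sanders and Spirakis (2005) use it at high load with $O(L^2)$ levels of geometrically decreasing size. Kanizo, Hay and Keslassy (2009) optimize it under a budget on the average number of probes. What is new in our construction is the choice of the level sizes.

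For the lower bounds, the comparison between the probing a slot receives and its chance of staying empty goes back to Yao (1985). The idea that each scale of the number of empty slots requires its own probes appears in Farach-Colton, Krapivin and Kuszmaul (2025). We treat all scales in a single inequality, which loses no constant factor. The $\log_2\ln n$ term is obtained by a layered induction in the manner of Azar, Broder, Karlin and Upfal (1999) and Vöcking (2003).

Section 2 introduces two recursions and explains the form of $\Psi$. Section 3 treats the recursion for a single slot, and Section 4 the recursion for the levels. In Section 5 we prove both upper bounds. The lower bound for greedy schemes is proved in Section 6, and that for general schemes in Section 7. Section 8 contains some additional remarks.

## 2 The Basic Recursions and Heuristics

Throughout, $n^{-1/3}\le\delta\le\delta_0$, where $\delta_0$ is a sufficiently small absolute constant. Hence $L$ and $n$ are large, and
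$$\delta n\ge n^{2/3},\qquad \delta^2n\ge n^{1/3},\qquad L\le\tfrac13\ln n. \tag{2}$$
All constants implied by $O(\cdot)$ are absolute. Apart from the definition (3), the rest of this section is heuristic and is not used in the proofs.

Divide the table into levels, and let a key probe one uniform slot in each level until it finds an empty one. Suppose $\ell$ keys reach a level of $w=\ell/\Lambda$ slots. Then about $we^{-\Lambda}$ of these slots stay empty, and about
$$\ell-w(1-e^{-\Lambda})$$
keys go on. For large $\Lambda$, lowering $\ln\ell$ by one therefore takes about $\Lambda$ levels and wastes about $\ell e^{-\Lambda}$ slots.

If a wasted slot is charged $\lambda$ probes, we should minimize $\Lambda+\lambda\ell e^{-\Lambda}$, which gives $\Lambda=\ln(\lambda\ell)$. In all there are then about $\frac12\ln^2(\lambda n)$ levels and $\lambda^{-1}\ln(\lambda n)$ wasted slots. Equating the waste to $\delta n$ gives $\lambda\approx L/(\delta n)$, and so about $\Psi$ levels.

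In this table, a slot which is filled when $k$ keys remain is probed by the last key with probability about $f_k=\ln(\lambda k)/k$. For a lower bound we must show that no scheme can do with much smaller probabilities.

Consider then a slot which is offered each key with probability $p$. Pay it the saving $(f_k-p)^+$ if it accepts a key when $k$ keys remain, and charge it $\mu\approx\lambda$ if it is never filled. The payments are non-negative, so the slot should accept an offer whenever its value of continuing is not positive. As long as this is so, its value $-Y_k(p)$ with $k$ keys remaining obeys
$$Y_0(p)=\mu,\qquad Y_k(p)=(1-p)Y_{k-1}(p)-p(f_k-p)^+. \tag{3}$$
We will choose $f_k$ so that $Y_k(p)\ge0$ for every $p$ and $k$. The total saving is then at most about $\mu\delta n\approx L$, while $\sum_k f_k\approx\Psi$.

## 3 Preliminary Lemmas

We use the following standard inequalities. For (a) and (b) see McDiarmid (1998), and for (d) see Last and Penrose (2017, Theorem 20.4).

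(a) If $B$ is a sum of independent indicators, then $P(B\le EB/2)\le e^{-EB/8}$, and $P(B\ge s)\le e^{-s/6}$ for $s\ge2EB$.

(b) Suppose each of $t$ martingale differences lies, given the past, in an interval of length $c$. Then their sum is at least $s>0$ with probability at most $\exp(-2s^2/(tc^2))$. The same bound holds for $F-EF$ when $F$ is a function of $t$ independent variables, each of which can change it by at most $c$.

(c) If $\Pi$ is Poisson with mean $t$, then $P(\Pi\ge t+s)\le\exp(-s^2/(2(t+s)))$ for $s>0$.

(d) (Harris–FKG) Two bounded functions of a Poisson process, neither of which decreases when a point is added, have non-negative covariance.

Let
$$g(u)=\ln u-\frac5{\ln u},\qquad f(u)=\frac{g(u)}u .$$
Fix an absolute constant $u_0\ge2$ so large that on $[u_0,\infty)$ the function $g$ is positive and increasing, $f$ is strictly decreasing and at most one, and
$$\frac4{g(u)}+g(u)^2e^{-g(u)/2}\ln u\le\frac5{\ln u}. \tag{4}$$

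**Lemma 3.1** *For every $r>0$,*
$$\int_{u_0}^\infty(f(u)-r)^+\,re^{ru}\,du\le1 .$$

**Proof:** The integral vanishes when $r\ge f(u_0)$. Otherwise let $a>u_0$ solve $f(a)=r$, and put $\Lambda=ra=g(a)$. Since $g$ is increasing, $f(u)-r\le\Lambda(1/u-1/a)$ on $[u_0,a]$. Substituting $u=ax$, the integral is at most
$$\frac{\Lambda^2}a\int_{1/a}^1\frac{1-x}x\,e^{\Lambda x}\,dx .$$
The range $x\le1/2$ contributes at most $e^{\Lambda/2}\ln a$ to the last integral. On $[1/2,1]$ we have $1/x\le1+2(1-x)$, so this range contributes at most
$$e^\Lambda\int_0^\infty(y+2y^2)e^{-\Lambda y}dy=e^\Lambda(\Lambda^{-2}+4\Lambda^{-3}).$$
By (4), the integral in the lemma is therefore at most
$$\frac{e^\Lambda}a\Big(1+\frac4\Lambda+\Lambda^2e^{-\Lambda/2}\ln a\Big)\le e^{-5/\ln a}\Big(1+\frac5{\ln a}\Big)\le1.\qquad\blacksquare$$

Now set
$$\lambda=\frac L{\delta n},\qquad \mu=\Big(1+\frac1L\Big)\lambda,\qquad T=N-\Big\lceil\frac{\delta n}L\Big\rceil,\qquad \eta=\exp\Big(-\frac{\delta^2n}{5L^2}\Big). \tag{5}$$
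Our assumptions give $\lambda\le L\delta^2$ and $\eta\le n^{-3}$. For $1\le k\le T$ let
$$f_k=\begin{cases}\lambda f(\lambda k)&\text{if }\lambda(k-1)\ge u_0,\\0&\text{otherwise,}\end{cases}$$
so that $0\le f_k\le\lambda$. Define $Y_k(p)$ by (3).

**Lemma 3.2** *For $0\le p\le1$ and $0\le k\le T$ we have $0\le Y_k(p)\le\mu$. Consequently, for $0\le q\le p$ and $1\le k\le T$,*
$$q\big[(f_k-p)^++Y_{k-1}(p)\big]\le Y_{k-1}(p)-Y_k(p). \tag{6}$$

**Proof:** The upper bound is immediate from (3). If $p=0$ or $p\ge\lambda$, then $Y_k(p)=(1-p)^k\mu\ge0$. For $0<p<\lambda$,
$$(1-p)^{-k}Y_k(p)=\mu-\sum_{i=1}^kp(1-p)^{-i}(f_i-p)^+. \tag{7}$$
If the $i$th term of the sum is not zero, then
$$pi<if_i=g(\lambda i)\le\ln(\lambda n)\le2L,$$
and hence $(1-p)^{-i}\le e^{pi+p^2i}\le e^{pi+2\lambda L}$.

Put $r=p/\lambda<1$. For $u\in[\lambda(i-1),\lambda i]$ we have $e^{pi}\le e^\lambda e^{ru}$ and $f(\lambda i)\le f(u)$. The $i$th term is thus at most
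$$\lambda e^{\lambda(2L+1)}\int_{\lambda(i-1)}^{\lambda i}(f(u)-r)^+re^{ru}du .$$
By Lemma 3.1 the sum in (7) is at most $\lambda e^{\lambda(2L+1)}$. This is at most $\mu$, because $\lambda\le L\delta^2$ and $\delta$ is small. Hence $Y_k(p)\ge0$.

Finally, (6) is an equality when $q=p$, and the bracket is non-negative. $\blacksquare$

**Lemma 3.3** *The number*
$$m=\sum_{k=1}^Tf_k-\mu(n-T) \tag{8}$$
*satisfies $m\ge\Psi-L-O(\ln L)$.*

**Proof:** Each non-zero $f_k$ is at least $\int_{\lambda k}^{\lambda(k+1)}f$, and the first of them has $\lambda k\le u_0+1$. Therefore
$$\sum_{k=1}^Tf_k\ge\int_{u_0+1}^{\lambda T}f(u)\,du=\tfrac12\ln^2(\lambda T)-5\ln\ln(\lambda T)+O(1).$$
Since $\ln(\lambda T)=L+\ln L+O(\delta)$, the right side is $\Psi-O(\ln L)$. Also $n-T\le\delta n(1+1/L)+1$, so $\mu(n-T)\le L+O(1)$. $\blacksquare$

## 4 Asymptotics of the Level Recursion

Given a large $M$, let $z_0=e^M$ and
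$$\Lambda_j=\ln z_j,\qquad z_{j+1}=z_j-\frac{z_j}{\Lambda_j}+\frac1{\Lambda_j}+\frac1{\Lambda_j^2}. \tag{9}$$
This is the level recursion of Section 2 in scaled form. The last term is added to absorb random fluctuations.

**Lemma 4.1** *There is an absolute constant $a_*\ge2$ such that for all $M>a_*$, the index $J=\min\{j:\Lambda_j\le a_*\}$ is finite, $z_0>\dots>z_J>1$, and*
$$J=\tfrac12M^2-\tfrac12M+O(\ln M),\qquad \sum_{j<J}\frac{z_j}{\Lambda_j}\le z_0+M+O(\ln M). \tag{10}$$

**Proof:** Let $\Delta_j=\Lambda_j-\Lambda_{j+1}$. For large $\Lambda_j$,
$$\Delta_j=-\ln\big(1-\Lambda_j^{-1}+O(e^{-\Lambda_j})\big)=\frac1{\Lambda_j}+\frac1{2\Lambda_j^2}+O(\Lambda_j^{-3}). \tag{11}$$
Choose $a_*\ge2$ so that (11) holds and $1/(2\Lambda_j)\le\Delta_j\le1$ whenever $\Lambda_j>a_*$. Then the sequence decreases, $J$ is finite, and $1<\Lambda_J\le a_*$. Moreover,
$$\sum_{j<J}\Lambda_j^{-2}\le2\sum_{j<J}\frac{\Delta_j}{\Lambda_j}\le2\int_1^M\frac{dx}x=2\ln M. \tag{12}$$

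With $\phi(x)=(x^2-x)/2$, equation (11) gives
$$\phi(\Lambda_j)-\phi(\Lambda_{j+1})=(\Lambda_j-\tfrac12)\Delta_j-\tfrac12\Delta_j^2=1+O(\Lambda_j^{-2}).$$
Summing over $j<J$ and using (12) proves the first part of (10). Summing (11) in the same way gives $\sum_{j<J}\Lambda_j^{-1}=M+O(\ln M)$. The second part now follows by summing (9). $\blacksquare$

## 5 The Multilevel Family

A *multilevel table* is a list of disjoint sets of slots, called levels. The probe sequence of a key consists of one independent uniform slot from each level, in order, followed by $1,\dots,n$. Insertion is greedy.

In Lemmas 5.1 and 5.2, a key which is rejected by every level is discarded. This changes nothing on the event that there is no such key. The set of keys which reach a level is then determined by the probes into earlier levels. Given that set, their probes into the level are independent and uniform.

Let
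$$\kappa=\frac{L+c_1\ln L}{\delta n},$$
where the absolute constant $c_1$ is fixed below, and take $z_0=\kappa N$ in (9). Then
$$M=L+\ln L+O\Big(\frac{\ln L}L\Big),\qquad J=\Psi-\tfrac12L+O(\ln L). \tag{13}$$
Put $\ell_j=z_j/\kappa$. The table begins with $J$ *main levels*, of sizes
$$w_j=\lfloor\ell_j/\Lambda_j\rfloor,\qquad0\le j<J.$$

Next let $\ell=e^{a_*}/\kappa$. Then $\ell_J\le\ell$, and $n^{2/3}/\ln n\le\ell\le n$ by (2). Set
$$y_i=2^{1-i}\,2^{-2^i}\ell,\qquad R=\ln^2n,\qquad I=\min\{i\ge0:y_i\le R\}.$$
Thus $y_0=\ell$ and $I\le\log_2\ln n+2$. The table ends with $I+6$ *tail levels*. The first $I$ have sizes $\lceil2^{2-i}\ell\rceil$, $0\le i<I$, and the last six have size $\lceil\ell\rceil$.

We check that the levels fit in the table. The tail has at most $15\ell$ slots. For any fixed $c_1$ we have $M\le L+\ln L+1$ once $\delta_0$ is small. Hence, by (10), the total number of slots used is at most
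$$N+\frac{M+O(\ln M)}\kappa\le N+\frac{L+c_2\ln L}\kappa,$$
where $c_2$ does not depend on $c_1$. Taking $c_1=c_2+1$ makes this at most $N+\delta n-1\le n$.

**Lemma 5.1** *With probability at least $1-Jn^{-4}$, for every $j\le J$ at most $\ell_j$ keys are rejected by the first $j$ levels.*

**Proof:** The claim holds for $j=0$, since $\ell_0=N$. Suppose at most $\ell_j$ keys reach main level $j$. Adding keys cannot reduce the number rejected, so we may assume there are exactly $x=\lceil\ell_j\rceil\le n$. The expected number rejected is
$$x-w_j+w_j(1-1/w_j)^x\le\ell_j-\frac{\ell_j}{\Lambda_j}+2+\frac{\ell_j}{\Lambda_j}e^{-\Lambda_j}=\ell_{j+1}+2-\frac1{\kappa\Lambda_j^2}.$$
By (2),
$$\frac1{\kappa\Lambda_j^2}\ge\frac{\delta n}{8L^3}\ge2+\sqrt{2n\ln n}.$$
Changing one probe changes the number rejected by at most one. By (b), this number exceeds $\ell_{j+1}$ with probability at most $n^{-4}$. $\blacksquare$

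**Lemma 5.2** *Suppose at most $\ell$ keys reach the tail. With conditional probability at least $1-2n^{-3}$, all of them are placed in the tail and every tail level ends at most half full.*

**Proof:** Suppose $i<I$ and at most $y_i$ keys reach tail level $i$. These keys fill at most a quarter of the level. Whatever has happened before, the $k$th of them is rejected with probability at most $(k-1)/(2^{2-i}\ell)$. The number rejected is therefore stochastically dominated by a sum of independent indicators with mean at most
$$\frac{y_i^2}{2^{3-i}\ell}=\frac{y_{i+1}}2 .$$
By (a), it exceeds $\max(y_{i+1},R)$ with probability at most $e^{-R/6}$.

Thus, except with probability $Ie^{-R/6}\le n^{-3}$, at most $y_i$ keys reach level $i$ for each $i<I$, and at most $R$ keys reach the last six levels. Each of these six rejects some key with conditional probability at most $R^2/\ell\le n^{-1/2}$. All six do so with probability at most $n^{-3}$. $\blacksquare$

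**Proof of Theorem 1.2 A and the upper bound in (1):** Let $\mathcal G$ be the event that the conclusions of both lemmas hold, so that $P(\mathcal G)\ge1-n^{-2}$. On $\mathcal G$ every key has cost at most $J+I+6$. With (13), this gives the probability bound in Theorem 1.2 A.

For the expectation, fix $i$. Let $\mathcal H$ be the event that every tail level is at most half full when key $i$ arrives. It contains $\mathcal G$ and depends only on earlier keys. Given these keys and $\mathcal H$, key $i$ probes at most two tail levels on average. Since always $C_i\le2n$,
$$EC_i\le J+2+2nP(\mathcal G^c)\le J+3.\qquad\blacksquare$$

## 6 General Greedy Schemes

Fix a greedy scheme with $\max_iEC_i<\infty$. Delete the repetitions from each probe sequence and append any missing slots. Almost surely this changes no placement of the first $N$ keys and increases no cost. We may therefore assume that probe sequences are permutations of the slots.

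For a set $A$ of slots and a slot $v$, let $\pi_v(A)$ be the probability that all slots preceding $v$ in a random probe sequence belong to $A$. It is non-decreasing in $A$. When $A$ is the occupied set and the table is not full, the next key has expected cost $\sum_v\pi_v(A)$, and it takes a given $v\notin A$ with probability $\pi_v(A)$.

Let keys arrive at the times of a unit rate Poisson process $\Pi_t$, and discard those which find the table full. Let $A_t$ be the occupied set at time $t$. With $T$ as in (5), put
$$S_v(t)=P(v\notin A_t),\qquad p_v=E\pi_v(A_T).$$
By (c), $P(\Pi_T\ge N)\le\eta$. Given $\Pi_T=i<N$, the expectation of $\sum_v\pi_v(A_T)$ is $EC_{i+1}$. Hence
$$\sum_vp_v\le\max_{i\le N}EC_i+n\eta. \tag{14}$$

The next lemma bounds the rate at which $v$ is filled, given that it is still empty, by the unconditional quantity $p_v$.

**Lemma 6.1** *For every slot $v$ and $0\le t\le T-1$,*
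$$S_v(t+1)\ge(1-p_v)S_v(t).$$

**Proof:** Suppose the same key is inserted into tables with occupied sets $A\subset B$, and takes slot $u$ in the first. All predecessors of $u$ lie in $A$, so either $u\in B$ or the key also takes $u$ in the second table. Thus insertion preserves inclusion. It follows that $A_t$ can only grow when a point is added to the Poisson process of pairs (arrival time, probe sequence).

By (d), the variables $\pi_v(A_t)$ and $\mathbf 1(v\in A_t)$ have non-negative covariance. The forward equation of the finite Markov chain $A_t$ now gives, for $t\le T$,
$$-S_v'(t)=E\big[\pi_v(A_t)\mathbf 1(v\notin A_t)\big]\le E\pi_v(A_t)\,S_v(t)\le p_vS_v(t).$$
Integrate, and use $e^{-p_v}\ge1-p_v$. $\blacksquare$

**Proof of the lower bound in (1):** For $1\le k\le T$ let
$$a_{v,k}=S_v(T-k)-S_v(T-k+1)$$
be the probability that $v$ is filled during $(T-k,T-k+1]$. By Lemma 6.1, $a_{v,k}=qS_v(T-k)$ for some $q\in[0,p_v]$. Multiplying (6) by $S_v(T-k)$ and rearranging,
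$$a_{v,k}(f_k-p_v)^+\le S_v(T-k+1)Y_{k-1}(p_v)-S_v(T-k)Y_k(p_v).$$
The right side telescopes and $Y_T(p_v)\ge0$, so
$$\sum_{k=1}^Ta_{v,k}(f_k-p_v)^+\le\mu S_v(T). \tag{15}$$

The number of occupied slots grows at expected rate $P(\Pi_t<n)$, which is at least $1-\eta$ for $t\le T$. Therefore
$$\sum_va_{v,k}\ge1-\eta,\qquad\sum_vS_v(T)\le n-T+n\eta .$$
Using $\sum_ka_{v,k}\le1$, the inequality $p\ge f_k-(f_k-p)^+$, and (15),
$$\sum_vp_v\ge\sum_{v,k}a_{v,k}\,p_v\ge(1-\eta)\sum_kf_k-\mu(n-T+n\eta)\ge m-2n\eta .$$
With (14) this gives $\max_iEC_i\ge m-1$. Lemma 3.3 completes the proof of Theorem 1.1. $\blacksquare$

## 7 Extension to Non-Greedy Schemes

We return to discrete time. Fix an arbitrary scheme and an integer $d\ge1$. Say that a key *fails* if it is not placed among its first $d$ probes. Only the first failure matters, so we discard the failing key and all later ones.

Let $Q$ be the set of slots among the first $d$ probes of a random key, and now put
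$$p_v=P(v\in Q),\qquad\text{so that}\qquad\sum_vp_v\le d. \tag{16}$$
Let $V_t$ be the set of empty slots after $t$ keys, and $\mathcal F_t$ the history up to that time. The probe sequence of key $t+1$ is independent of $\mathcal F_t$. Hence, given $\mathcal F_t$, that key is placed in $v$ with probability at most $p_v$.

We first show that the slots filled by the first $T$ keys use up about $m$ of the $d$ probes.

**Lemma 7.1** *With probability at least $1-\eta$, either one of the first $T$ keys fails, or*
$$\sum_{v\in V_T}p_v\le d-m+1. \tag{17}$$

**Proof:** Let $v_i$ be the slot given to key $i$. For $0\le t\le T$ define
$$X_t=\sum_{i\le t}(f_{T-i+1}-p_{v_i})^+-\sum_{v\in V_t}Y_{T-t}(p_v),$$
where discarded keys are omitted from the first sum. By Lemma 3.2, $X_0\le0$. With $k=T-t$,
$$X_{t+1}-X_t=\xi_{t+1}-\sum_{v\in V_t}\big(Y_{k-1}(p_v)-Y_k(p_v)\big).$$
Here $\xi_{t+1}=(f_k-p_v)^++Y_{k-1}(p_v)$ if key $t+1$ is placed in $v$, and $\xi_{t+1}=0$ if it is discarded. By (6), the sum being subtracted is at least $E[\xi_{t+1}\mid\mathcal F_t]$. Thus
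$$X_T\le\sum_{t<T}\big(\xi_{t+1}-E[\xi_{t+1}\mid\mathcal F_t]\big).$$
Since $0\le\xi_{t+1}\le\lambda+\mu\le3\lambda$, inequality (b) gives
$$P(X_T\ge1)\le\exp\big(-2/(9\lambda^2n)\big)\le\eta .$$

If none of the first $T$ keys fails and $X_T<1$, then $|V_T|=n-T$ and
$$\sum_{v\notin V_T}p_v\ge\sum_{k=1}^Tf_k-\sum_{i\le T}(f_{T-i+1}-p_{v_i})^+=m-X_T>m-1 .$$
Now apply (16). $\blacksquare$

It remains to show that the last $N-T$ keys need about $\log_2\ln n$ probes into $V_T$. For a fixed set $V$ let
$$\theta_j(V)=P(|Q\cap V|\le j).$$
The random quantity $\theta_j(V_t)$ is non-decreasing in $t$. Put $K=n-T$, and note that $\delta n/L\le K\le2\delta n$.

**Lemma 7.2** *Let $t\ge T$, $j\ge1$ and $1\le b\le N-t$. Suppose no key has failed by time $t$, and $\theta_j(V_t)\ge\theta>0$. Then, with conditional probability at least $1-e^{-b\theta/32}$, either one of the next $b$ keys fails or*
$$\theta_{j-1}(V_{t+b})\ge\frac{b\theta^2}{32K}.$$

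**Proof:** Consider a time $s\ge t$ at which no key has failed and $\theta_{j-1}(V_s)<\theta/2$. The family of sets $Q$ with $|Q\cap V_s|=j$ then has probability at least $\theta/2$.

We prune this family as follows. If the remaining sets containing some $v\in V_s$ have total probability in $(0,\theta/(4K))$, delete them, and repeat. Each slot causes at most one deletion, and $|V_s|\le K$. The family $\mathcal Q_s$ which survives therefore has probability at least $\theta/4$.

Suppose the set of key $s+1$ belongs to $\mathcal Q_s$ and the key does not fail. Whichever slot $v$ it receives, almost surely the sets of $\mathcal Q_s$ containing $v$ have probability at least $\theta/(4K)$. Each of them is left with $j-1$ empty slots. So $\theta_{j-1}$ increases by at least $\theta/(4K)$.

Call step $s+1$ good if a key has already failed, or $\theta_{j-1}(V_s)\ge\theta/2$, or the set of key $s+1$ belongs to $\mathcal Q_s$. Given the past, each step is good with probability at least $\theta/4$. By (a), at least $b\theta/8$ of the $b$ steps are good, except with probability $e^{-b\theta/32}$. In that case, if no key fails,
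$$\theta_{j-1}(V_{t+b})\ge\min\Big(\frac\theta2,\frac{b\theta^2}{32K}\Big)=\frac{b\theta^2}{32K},$$
since $b\le K$. $\blacksquare$

**Proof of Theorem 1.2 B:** Let $\omega=1/(2^{10}L)$, and let $h$ be the largest integer with $\omega^{2^h}\ge n^{-1/3}$. Then
$$0\le h\le\log_2\ln n,\qquad h\ge\log_2\ln n-O(\ln L).$$
By Lemma 3.3 it suffices to show that, when $d\le m-1+h$, the probability that no key fails is at most $n^{-2}$.

For $0\le i\le h$ set
$$b_i=\Big\lfloor\frac{\delta n}{2^{i+1}L}\Big\rfloor,\qquad\tau_i=2^{i+9}L\,\omega^{2^i}.$$
Then $\sum_ib_i\le N-T$ and $b_i\ge\delta n/(2^{i+2}L)$. Using $K\le2\delta n$ and (2),
$$\frac{b_i\tau_i^2}{32K}\ge\frac{\tau_i^2}{2^{i+8}L}=\tau_{i+1}\quad(i<h),\qquad b_i\tau_i\ge128\,\delta n\,\omega^{2^i}\ge128\,n^{1/3}. \tag{18}$$
Also $\tau_0=1/2$ and $\tau_{i+1}\le\tau_i/2$, so $\sum_i\tau_i<1$.

Condition on a history $\mathcal F_T$ in which no key has failed and (17) holds. For a fresh set $Q$, the variable $Z=|Q\cap V_T|$ has mean at most $h$. Hence
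$$\sum_{i=0}^h\theta_{h-i}(V_T)=E(h+1-Z)^+\ge1,$$
and there is an $i_0\le h$ with $\theta_{h-i_0}(V_T)\ge\tau_{i_0}$.

Divide the following keys into consecutive blocks of lengths $b_{i_0},\dots,b_h$, and apply Lemma 7.2 to each block but the last. By (18), except with probability $he^{-4n^{1/3}}$, either a key fails in these blocks or $\theta_0\ge\tau_h$ when the last block begins.

In the second case, each key of the last block finds all of its first $d$ probes occupied with conditional probability at least $\tau_h$. The chance that none of these keys fails is at most $e^{-b_h\tau_h}$. Combining this with Lemma 7.1, the probability that no key fails is at most
$$\eta+(h+1)e^{-4n^{1/3}}\le n^{-2}.\qquad\blacksquare$$

## 8 Additional Remarks

**Remark 8.1** Theorem 1.1 determines, up to a constant factor, the space which must be wasted for a given probe budget. Let $\delta^*(d)$ be the infimum of those $\delta$ for which $\limsup_{n\to\infty}G(n,\delta)\le d$. The two sides of (1) have the form $\frac12(L+\ln L-c)^2+O(\ln L)$, with $c=1$ and $c=\frac12$. Inverting, as $d\to\infty$,
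$$e^{-1}-o(1)\ \le\ \frac{\delta^*(d)}{\sqrt{2d}\;e^{-\sqrt{2d}}}\ \le\ e^{-1/2}+o(1).$$
The earlier bounds give $\delta^*(d)=e^{-\Theta(\sqrt d)}$.

**Remark 8.2** For a greedy scheme $EC_i$ is non-decreasing in $i$, so the lower bound in (1) applies to the last key. By conditioning, both lower bounds therefore remain true when the law of the probe sequences is itself drawn at random in advance.

**Remark 8.3** The gap of $L/2$ in the two theorems has a simple heuristic source. The stopping problem (3) lets a slot pass at once from refusing every key to accepting every key offered. In a multilevel table, a level comes into use gradually, as the levels before it fill. We expect that this is unavoidable and that the true coefficient of $L$ is $-\frac12$, but we have not proved it.
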